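# Foam cobordism is algebraic K-theory in every degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gepner, Im, Khovanov and Kitchloo identified $K_1$ of a ring with the cobordism group of planar 1-foams with flat connections. They conjectured that $K_n$ of any exact category is the cobordism group of such $n$-foams in $\mathbb R^{n+1}$. We prove this conjecture. For rings we remove all singularities: $K_n(R)$ is presented by hypersurfaces with flat bundles and two relations. For abelian categories we show that the deepest singularities can be unavoidable. We also compute the cobordism groups of non-embedded foams, integrally for exact categories and away from 2 for rings.

## 1. Introduction

Let $\mathcal C$ be a small exact category. Following [GIKK], let $\mathrm{Cob}^1_n(\mathcal C)$ be the cobordism group of oriented $n$-foams in $\mathbb R^{n+1}$ whose facets carry local systems of objects of $\mathcal C$ and whose seams carry short exact sequences. For a ring $R$, the group $\mathrm{Cob}^1_n(R)$ is defined using finitely generated projective modules and direct sum decompositions.

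Dropping the embedding gives $\mathrm{Cob}_n(\mathcal C)$ and $\mathrm{Cob}_n(R)$. The two thin facets at a seam are ordered in the first group and unordered in the second.

### Previous results

Besides the case $n=0$, the paper [GIKK] proves
$$\mathrm{Cob}^1_1(R)\cong K_1(R),\qquad \mathrm{Cob}_1(R)\cong K_1(R)/\tau K_0(R),$$
where $\tau[P]$ is the class of the transposition of $P\oplus P$. It also constructs a homomorphism from $K_2(R)$ to the cobordism group of 2-foams, and conjectures that $\mathrm{Cob}^1_n(\mathcal C)\cong K_n(\mathcal C)$. To my knowledge this was open for general $\mathcal C$ already when $n=1$, and for rings when $n\ge2$.

Im and Khovanov [IK] showed that the cobordism group of abstract 1-foams with positive real weights is $\Lambda^2_{\mathbb Q}\mathbb R$.

Peng [Pe] recently described the group-completion K-theory of symmetric monoidal categories by other objects, framed "lasagnas". That description takes the cobordism hypothesis with singularities as input and is stated under further compatibility and realization conditions. It does not cover non-split exact categories.

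### New results

**Theorem A.** For every small exact category $\mathcal C$, every ring $R$ and every $n\ge0$ there are natural isomorphisms
$$\mathrm{Cob}^1_n(\mathcal C)\cong K_n(\mathcal C),\qquad \mathrm{Cob}^1_n(R)\cong K_n(R).$$

The next two theorems concern which singularities are needed. A *flat hypersurface* is a closed oriented hypersurface in $\mathbb R^{n+1}$, possibly disconnected, with a local system of finitely generated projective $R$-modules. Hypersurfaces may be taken either smooth or locally flat PL.

**Theorem B.** For every ring $R$ and every $n\ge 0$, the group $K_n(R)$ is the set of flat hypersurfaces in $\mathbb R^{n+1}$ modulo two moves:

- **(H1)** cobordism by a flat hypersurface in $\mathbb R^{n+1}\times[0,1]$;
- **(H2)** replacing a component carrying $P\oplus Q$ by two parallel, equally oriented copies carrying $P$ and $Q$.

Consequently every $R$-decorated foam in $\mathbb R^{n+1}$ is cobordant to a nonsingular one. Two cobordant nonsingular foams are cobordant through a foam whose only singularities are seams.

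Representing K-classes of rings by manifolds with flat bundles is classical: Hausmann and Vogel [HV] use homology spheres. The point of Theorem B is that the two relations familiar from $K_0$ and $K_1$ suffice in every degree.

**Theorem C.** For every $n\ge1$ there are a small abelian category $\mathcal A$ and a class in $K_n(\mathcal A)$ such that every foam representing the class has a point of the deepest type, modelled on the cone over the $(n-1)$-skeleton of an $(n+1)$-simplex.

Write $\Omega_*$ for oriented PL bordism, and $Y_R$ for the delooping of $K(R)$ defined in §2.

**Theorem D.** Let $n\geq 0$.

1. $\mathrm{Cob}_n(\mathcal C)\cong\widetilde\Omega_{n+1}(BQ\mathcal C)$, and forgetting the embedding is the Hurewicz map.
2. $\mathrm{Cob}_n(R)[\frac12]$ is the $(-1)$-eigenspace of an explicit involution on $\widetilde\Omega_{n+1}(Y_R)[\frac12]$. If $E$ is the graded vector space with $E_{j+1}=K_j(R)\otimes\mathbb Q$, then
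$$\mathrm{Cob}_n(R)\otimes\mathbb Q\cong\Big(\Omega_*\otimes\bigoplus_{j\text{ odd}}\mathrm{Sym}^jE\Big)_{n+1},$$
where $\mathrm{Sym}^j$ is the graded symmetric power.

For example, $\mathrm{Cob}_2(R)\otimes\mathbb Q\cong(K_2(R)\oplus\Lambda^3K_0(R))\otimes\mathbb Q$. So the map $\mathrm{Cob}^1_n(R)\to\mathrm{Cob}_n(R)$, which is onto for $n\le1$, is not onto for $n=2$ and $R=\mathbb Q^3$. The 2-primary part of $\mathrm{Cob}_n(R)$ is not determined here.

The idea that foams are dual to simplicial maps is from [GIKK]. It belongs to the tradition of transversality for CW complexes [BRS] and for cubical sets [FRS]. We use Waldhausen's $S_\bullet$-construction in place of the $Q$-construction approach sketched in [GIKK]. No form of the cobordism hypothesis is used.

## 2. Foams and flat connections

We work in the PL category and use its standard facts from [RS]. Ambient manifolds are oriented, so orienting a hypersurface is the same as coorienting it. Put $[k]=\{0,\dots,k\}$.

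### Foams

Let $V_k=\mathbb R^{k+1}/\mathbb R(1,\dots,1)$. For $u\in V_k$ let $\operatorname{Max}(u)\subset[k]$ be the set of positions of the largest coordinates. For nonempty $I\subset[k]$ put
$$C_I=\{u: I\subset \operatorname{Max}(u)\},\qquad T_k=\{u:|\operatorname{Max}(u)|\ge2\}.$$
Near the origin, $T_k$ is the dual $(k-1)$-skeleton of $\Delta^k$, which is the standard foam of [GIKK, §2]. Thus $T_1$ is a point and $T_2$ is a tripod.

A *foam* in a compact $m$-manifold $W$ is a subpolyhedron $F$ such that every $x\in W$ has a chart, centred at $x$, identifying $(W,F)$ locally with $(V_k,T_k)\times\mathbb R^{m-k}$. At boundary points the last factor is a half-space. We call $k$ the *type* of $x$. Points of type 1 form the *facets* and points of type 2 the *seams*.

The $k+1$ local components of $W\setminus F$ at $x$ are the *chambers* at $x$. They form a set $\operatorname{Ch}(x)$. In a chart, $\operatorname{Ch}(u,y)=\operatorname{Max}(u)$.

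All foams are *oriented*: the facets are cooriented, and around no seam do the three coorientations run cyclically. Any two chambers at $x$ are separated by one local facet, and any three meet along a seam. A tournament without 3-cycles is transitive, so $\operatorname{Ch}(x)$ is totally ordered. We number the coordinates of charts accordingly. At the seam $C_{ijl}$ with $i<j<l$, the facets $C_{ij},C_{jl}$ are *thin* and $C_{il}$ is *thick*.

Let
$$F^{[j]}=\{(x,I):x\in W,\ I\subset\operatorname{Ch}(x),\ |I|=j+1\}.$$
Over a chart, we topologize this as the disjoint union of the pieces $C_I\times\mathbb R^{m-k}$. For instance, $F^{[1]}$ is $F$ cut open along its singular set. Deleting elements of $I$ makes $F^{[\bullet]}$ a semi-simplicial compact polyhedron.

### Decorations and connections

Let $X$ be a semi-simplicial space with $X_0$ a point. An *$X$-decoration* is a semi-simplicial map $a:F^{[\bullet]}\to X$.

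Let $\mathcal G$ be a semi-simplicial groupoid with $\mathcal G_0$ trivial. A *flat $\mathcal G$-connection* is a semi-simplicial functor $\Pi F^{[\bullet]}\to\mathcal G$, where $\Pi$ denotes the fundamental groupoid. We need two examples.

**(a)** $\mathcal G_k=iS_k\mathcal C$. Its objects are compatible systems of short exact sequences $A_{ij}\rightarrowtail A_{il}\twoheadrightarrow A_{jl}$ for $0\le i<j<l\le k$.

**(b)** $\mathcal G_k=\mathcal P_k(R)$. Its objects are families of finitely generated projective modules $P_{ij}$, $0\le i<j\le k$, with associative isomorphisms $P_{ij}\oplus P_{jl}\to P_{il}$.

In both cases an object consists of data attached to pairs and triples of indices, subject to conditions on quadruples. A flat connection therefore amounts to local systems on the facets, flat exact sequences or sum decompositions along the seams, and associativity at points of type 3.

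For foams of dimension at most two this is the definition in [GIKK, §§3–4]. In higher dimensions it is the extension described in [GIKK, §§1–2].

Let $D=[0,1]^m$. We consider foams in the interior of $D$, modulo foams in $D\times[0,1]$ that miss $\partial D\times[0,1]$. Addition is juxtaposition. For $m=n+1$, examples (a) and (b) give $\mathrm{Cob}^1_n(\mathcal C)$ and $\mathrm{Cob}^1_n(R)$. For $X$-decorations we call the resulting monoid $\mathcal F_m(X)$.

Write $\|X\|$ for the realization of a semi-simplicial space. Let $Y_{\mathcal C}$ and $Y_R$ be $\|B\mathcal G\|$ in the two examples. Both examples are simplicial groupoids, and these spaces are equivalent to their usual realizations [Se, App. A]. By [Wa, §§1.4, 1.9] and [Se, §4],
$$Y_{\mathcal C}\simeq BQ\mathcal C,\qquad \Omega Y_R\simeq K_0(R)\times BGL(R)^+.\tag{2.1}$$
So $\pi_{n+1}$ of either space is the corresponding $K_n$. Termwise direct sum makes each a connected, homotopy associative and homotopy commutative H-space.

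## 3. A Pontryagin–Thom theorem for foams

**Theorem 3.1.** For every semi-simplicial space $X$ with $X_0$ a point and every $m\ge1$, there is a natural isomorphism $\kappa:\mathcal F_m(X)\to\pi_m\|X\|$.

Throughout this section $Y=\|X\|$, with base point $*$.

### 3.1. From foams to maps

For a foam $F\subset W$ define
$$Z=\{(x,t):x\in W,\ t:\operatorname{Ch}(x)\to[0,\infty),\ |t|\le1\},\qquad |t|=\sum_i t_i.$$
Over a chart, extend $t$ by zero to a vector in $\mathbb R^{k+1}$. Changes of chart only relabel the coordinates of $t$, so $Z$ is a compact polyhedron.

Let $\pi:Z\to W$ be the projection, and identify $W$ with $\{t=0\}$. Put
$$N=\{|t|=1\}=\|F^{[\bullet]}\|.$$
Let $F_Z\subset Z$ be the set where $t$ attains its maximum on at least two elements of $\operatorname{Ch}(x)$. Then $F_Z\cap W=F$. Put $F_N=F_Z\cap N$.

Triangulate $W$ so that each closed star lies in a chart and, for each $k$, the points of type at least $k$ form a subcomplex. Then $\operatorname{Ch}$ is constant on each open simplex $\sigma$. The polyhedron $Z$ is a complex of convex cells
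$$\sigma,\qquad \sigma\times\Delta^I,\qquad\sigma\times c\Delta^I\qquad(\emptyset\ne I\subset\operatorname{Ch}(\sigma)),\tag{3.1}$$
where $c\Delta^I$ is the cone with apex $t=0$.

**Lemma 3.2.**

1. $Z$ and $N$ are manifolds, and $\pi:N\to W$ is a homotopy equivalence.
2. If $F$ misses $\partial W$, then $F_Z$ is a foam in $Z$ with boundary $F\sqcup F_N$. It inherits any decoration of $F$.
3. If moreover $W=D$, there is a homeomorphism $Z\cong D\times[0,1]$ that is the identity on $D\times0\,\cup\,\partial D\times[0,1]$ and takes $N$ to $D\times1$.

*Proof.* Consider pairs $(u,t)$ with $u\in V_k$ and $t\in[0,\infty)^{k+1}$ supported on $\operatorname{Max}(u)$. We claim that
$$(u,t)\longmapsto(u+t,|t|)\in V_k\times[0,\infty)\tag{3.2}$$
is a PL homeomorphism. (This is Minty's parametrization [Mi], applied to the subdifferential of $\max$.)

Given $(w,h)$, lift $w$ to $\mathbb R^{k+1}$. There is a unique $c\le\max w$ with $\sum_i\max(w_i-c,0)=h$, and it depends piecewise linearly on $(w,h)$. The unique preimage of $(w,h)$ is
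$$u_i=\min(w_i,c),\qquad t_i=\max(w_i-c,0).$$
This proves the claim.

The set $\operatorname{Max}(u+t)$ consists of the elements of $\operatorname{Max}(u)$ at which $t$ is largest. So over a chart, (3.2) identifies $(Z,F_Z)$ with an open subset of
$$(V_k,T_k)\times\mathbb R^{m-k}\times[0,1],$$
with a half-space in place of $\mathbb R^{m-k}$ over boundary points. The last coordinate is $|t|$. The chambers at $(x,t)$ form a subset of $\operatorname{Ch}(x)$. This orders them and gives a semi-simplicial map $F_Z^{[\bullet]}\to F^{[\bullet]}$. We obtain (2) and the first half of (1).

The map $N\to W$ is a surjection of compact polyhedra whose fibres are simplices. It is therefore a homotopy equivalence [Sm].

For (3), collapse each cell $\sigma\times c\Delta^I$ from its face $\sigma\times\Delta^I$, in order of decreasing dimension. This collapses $Z$ to $D$. A collapsible manifold is a ball, so $Z$ is a ball. In the sphere $\partial Z$, the set $N$ is the closed complement of the ball $D\times0\cup\partial D\times[0,1]$, so $N$ is a ball too [RS, Ch. 3]. Extend the identity by coning, first over $N$ and then over $Z$. ∎

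A decoration $a$ gives a map $\|a\|:N\to Y$ that sends $F^{[0]}$ to $*$. For a foam in the interior of $D$, define $\kappa(F)\in\pi_mY$ by
$$D/\partial D\xleftarrow[\simeq]{\ \pi\ }N/\partial N\xrightarrow{\ \|a\|\ }Y.$$
This is additive and natural in $X$. Applying Lemma 3.2(1) to a foam in $D\times[0,1]$ shows that it is a cobordism invariant.

### 3.2. From maps to foams

Every $y\in Y$ is uniquely $[\xi,t]$ with $\xi\in X_k$ and $t$ interior to $\Delta^k$. Call $0,\dots,k$ the *indices* of $y$.

For $0<s<1$, let $O_s$ be the set of $y$ for which $s$ is not a partial sum $t_0+\dots+t_i$. For $y\in O_s$, let $e_s(y)$ be the index $i$ with
$$t_0+\dots+t_{i-1}<s<t_0+\dots+t_i.$$
The preimage of $O_s$ in each $X_k\times\Delta^k$ is open. On that preimage $e_s$, viewed as an element of $[k]$, is locally constant. In particular the $O_s$ form an open cover of $Y$.

An *index field* for a map $f:U\to Y$ is a choice of an index of each $f(x)$ that is locally of the form $e_s\circ f$. The following facts follow from the preceding paragraph by pulling back to the spaces $X_k\times\Delta^k$.

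- **(I1)** For two index fields, each of the conditions $e<e'$, $e=e'$, $e>e'$ is open. Hence being an index field can be checked on a finite closed cover.
- **(I2)** Let $e^0<\dots<e^j$ be index fields and write $f(x)=[\xi(x),t(x)]$. The face of $\xi(x)$ that they span is a continuous map $U\to X_j$. The straight path from $t(x)$ to a point $r\in\Delta^j$ of that face gives a continuous map $U\times\Delta^j\times[0,1]\to Y$.
- **(I3)** If $f$ lifts continuously to $X_k\times\Delta^k$ with $t_i>0$, then $i$ defines an index field.

A *marking* of $f:W\to Y$ is a triangulation of $W$ together with an index field $e_v$ on the open star of each vertex $v$. Markings exist: choose a triangulation so fine that each open star maps into some $O_s$.

Fix a marking. For adjacent vertices $v,w$, the comparison of $e_v$ with $e_w$ is constant on the open star of the edge $vw$, by (I1) and connectedness. So the vertices of each simplex fall into totally ordered *classes*, on which the $e_v$ agree. This is compatible with passing to faces.

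For $x$ in a simplex, the *weight* of a class is the sum of the barycentric coordinates of $x$ over that class. Let $F(f)$ be the set of points where at least two classes have maximal weight.

**Lemma 3.3.** $F(f)$ is naturally an $X$-decorated foam, and it misses $f^{-1}(*)$. If $f(\partial W)=*$, its cobordism class in $W\times[0,1]$ depends only on the homotopy class of $f$ relative to $\partial W$.

*Proof.* Let $x$ be interior to a $d$-simplex $\sigma$, and let $I_0<\dots<I_k$ be the classes of maximal weight at $x$. On the star of $\sigma$, let $u_j$ be the sum of the barycentric coordinates of all vertices equivalent to those in $I_j$. Near $x$ no other class can have maximal weight. So near $x$ we have $F(f)=\phi^{-1}(T_k)$, where $\phi=(u_0,\dots,u_k)$ takes values in $V_k$.

Barycentric coordinates identify a neighbourhood of $x$ with a neighbourhood of the origin in $\mathbb R^d\times cL$, where $cL$ is the infinite cone on the link of $\sigma$. In these coordinates $\phi(y,z)=Ay+Bz$ with $A,B$ linear. The map $A$ is onto, because each $I_j$ contains a vertex of $\sigma$.

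Split $\mathbb R^d=V_k\times\mathbb R^{d-k}$ so that $A$ is the projection. The shear
$$(y',y'',z)\mapsto(y'+Bz,y'',z)$$
turns $\phi$ into the projection to $V_k$. Since $cL$ is PL homeomorphic to a Euclidean space or half-space, this is a foam chart.

The chambers at $x$ are the classes $I_j$, so they are ordered. A set of chambers determines a set of indices of $f(x)$, and (I2) supplies the decoration. The base point has only one index, so $F(f)$ misses $f^{-1}(*)$. The construction commutes with restriction to the boundary.

A marking of a homotopy gives a cobordism between the foams of some markings of its ends. It remains to compare two markings of the same map $f$. Let their triangulations be $\mathcal K_0,\mathcal K_1$, with common subdivision $\mathcal K$. Triangulate $W\times[0,3]$ as follows.

- On $W\times[0,1]$, use $\mathcal K_0$ at level 0 and $\mathcal K$ at level 1. Cone the cells of $\mathcal K_0\times[0,1]$ inductively.
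- On $W\times[1,2]$, triangulate $\mathcal K\times[1,2]$ without new vertices.
- On $W\times[2,3]$, pass from $\mathcal K$ to $\mathcal K_1$ as in the first part.

For a vertex $v\in W\times[0,1]$, choose a vertex $v'$ of $\mathcal K_0$ whose open star contains the projection of $v$. Every simplex containing $v$ projects linearly into a simplex of $\mathcal K_0$. Hence the open star of $v$ projects into that of $v'$, and we can pull back $e_{v'}$. Treat the vertices in $W\times[2,3]$ likewise, using $\mathcal K_1$.

This marks the constant homotopy and restricts to the given markings at the ends. Its foam is the required cobordism. ∎

### 3.3. The constructions are inverse

**Lemma 3.4.**

1. Let $f:(W,\partial W)\to(Y,*)$ be marked, and let $a$ be the decoration of $F(f)$. Then $\|a\|\simeq f\pi:N\to Y$ relative to $\partial N$.
2. For any decorated foam $(F,a)$, the decorated foam $F_N$ is the foam of a marking of $\|a\|:N\to Y$.

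*Proof.* (1) For $(x,t)\in N$, the point $\|a\|(x,t)$ lies on a face of the simplex containing $f(x)$. Use the straight paths of (I2).

(2) Triangulate the cells $\sigma\times\Delta^I$ of $N$ compatibly and without new vertices. A vertex is a pair $v=(w,i)$, where $w$ is a vertex of $W$ and $i\in\operatorname{Ch}(w)$. On a simplex of such a cell, $t_i$ is the sum of the barycentric coordinates of the vertices labelled $i$.

So $t_i>0$ on the open star of $v=(w,i)$. By (I3) and (I1), the choice $e_v=i$ is an index field there. The classes of this marking are given by the labels, and their weights are the $t_i$. Its foam is therefore $F_N$, with the inherited decoration. ∎

*Proof of Theorem 3.1.* Lemma 3.3 defines $\Phi:\pi_mY\to\mathcal F_m(X)$ by $\Phi[f]=[F(f)]$. Lemma 3.4(1) gives $\kappa\Phi=\mathrm{id}$. By Lemma 3.2, every foam $F$ is cobordant in $D\times[0,1]$ to $F_N$, whose class lies in the image of $\Phi$ by Lemma 3.4(2). So $\Phi$ is onto, and $\kappa$ is its inverse. ∎

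### 3.4. Flat connections and Theorem A

Let $X=B\mathcal G$. Join each point of $B\mathcal G_k$ by a straight path to the first vertex of the simplex carrying it. This defines a retraction $r:\Pi B\mathcal G_k\to\mathcal G_k$, natural in $\mathcal G_k$. So a decoration $a$ has an underlying flat connection $r\circ\Pi a$.

**Lemma 3.5.**

1. Every flat connection is isomorphic to one underlying a decoration.
2. A flat connection determines a homotopy class $(N,F^{[0]})\to(Y,*)$, compatibly with restriction to boundaries. If the connection underlies $a$, this is the class of $\|a\|$.

*Proof.* (1) Order the vertices of the triangulation used in (3.1). Each $F^{[k]}$ becomes an ordered simplicial complex, and the face maps preserve the orders. Evaluating the connection on vertices and edges gives compatible simplicial maps $F^{[k]}\to B\mathcal G_k$. Parallel transport from each point to the first vertex of its simplex is the required isomorphism.

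(2) The connection gives maps $|\mathrm{Sing}\,F^{[k]}|\to B\Pi F^{[k]}\to B\mathcal G_k$. Realize these, and invert the equivalence induced by the counits $\varepsilon:|\mathrm{Sing}\,F^{[k]}|\to F^{[k]}$. This defines the class.

If the connection underlies $a$, comparing this class with $\|a\|$ reduces to comparing two maps $\big\||\mathrm{Sing}\,X_\bullet|\big\|\to\|X\|$. One is induced by $r$ and the other by $\varepsilon$. Both are left inverse to the based equivalence induced by the units $B\mathcal G_k\to|\mathrm{Sing}\,B\mathcal G_k|$. Hence they are based homotopic. ∎

*Proof of Theorem A.* An isomorphism of connections gives a connection on $F\times[0,1]$. So by Lemma 3.5(1), $\mathcal F_m(B\mathcal G)$ surjects onto the cobordism classes of foams with flat $\mathcal G$-connection. By Lemma 3.5(2), the bijection $\kappa$ factors through this surjection. These cobordism classes therefore form a group isomorphic to $\pi_m\|B\mathcal G\|$. Now apply (2.1). ∎

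Let $Y^d$ be the realization of $X_0,\dots,X_d$. Replacing $X_k$ by $\emptyset$ for $k>d$ gives a refinement.

**Corollary 3.6.** If foams and cobordisms may only have points of type at most $d$, the cobordism group of decorated $n$-foams in $\mathbb R^{n+1}$ is $\pi_{n+1}(Y^d)$.

For the bar construction of a topological monoid, this is the assertion about homotopy groups in the conjecture of [GIKK, §2], in the "fat" version where facets labelled by the unit are retained.

## 4. Proof of Theorem B

Put $Y=Y_R$ and $M=B\mathcal P_1(R)$, so that $Y^1=\Sigma(M_+)$. Homotopy classes are based, and the groups $[\Sigma A,-]$ are written multiplicatively. For a map $P:A\to M$, write $\langle P\rangle=\Sigma(P_+):\Sigma(A_+)\to Y^1$.

### Translating the moves

The group $\pi_{n+1}\Sigma(A_+)$ is the cobordism group of closed oriented hypersurfaces in $\mathbb R^{n+1}$ with a map to $A$. This is the classical Pontryagin–Thom theorem in the smooth case, and a special case of Theorem 3.1 in the PL case. Thus flat hypersurfaces modulo (H1) form the group $\pi_{n+1}Y^1$.

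Define
$$\alpha,\beta:\ Y'=Y^1\vee\Sigma\big((M\times M)_+\big)\longrightarrow Y^1$$
to be the identity on $Y^1$. On the second summand let them be $\langle p_1\oplus p_2\rangle$ and $\langle p_1\rangle\langle p_2\rangle$, respectively. For a based space $S$, let $\sim$ be the equivalence relation on $[S,Y^1]$ generated by $\alpha h\sim\beta h$ for $h:S\to Y'$.

A class $h\in\pi_{n+1}Y'$ is a hypersurface on which some components carry a pair of local systems. The classes $\alpha h$ and $\beta h$ are the two sides of (H2), applied at those components. So we must show that
$$\pi_{n+1}(Y^1)/{\sim}\ \longrightarrow\ \pi_{n+1}Y\tag{4.1}$$
is bijective. The map is well defined because the 2-simplices $(P,Q,P\oplus Q)$ make $\alpha$ and $\beta$ homotopic in $Y$.

The relation $\sim$ is preserved by precomposition. It is preserved by finite wedges of maps, because $\alpha$ and $\beta$ are the identity on $Y^1$. Hence it is a congruence on each group $[\Sigma A,Y^1]$.

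In $[\Sigma(A_+),Y^1]/{\sim}$ we have $\langle P\oplus Q\rangle=\langle P\rangle\langle Q\rangle$. Since $P\oplus Q\simeq Q\oplus P$, all the elements $\langle P\rangle$ commute there.

For $n=0$, the source of (4.1) is the free group on the classes $[P]$ modulo $[P\oplus Q]=[P][Q]$, which is $K_0(R)$. Assume from now on that $n\ge1$.

Let $A$ be a connected based CW complex. The projection $\Sigma(A_+)\to\Sigma A$ has a homotopy section, and for every based space $T$,
$$[\Sigma(A_+),T]=[\Sigma A,T]\rtimes\pi_1T.\tag{4.2}$$
For $P:A\to M$, let $P_0$ be the constant map at $P(*)$, and put
$$\{P\}=\langle P\rangle\langle P_0\rangle^{-1}\in[\Sigma A,Y^1].$$
The group $\pi_1Y^1$ is generated by the classes $\langle Q\rangle$ with $Q$ constant. Computing on $\Sigma(A_+)$ and precomposing with the section gives
$$\{P\oplus Q\}\sim\{P\}\{Q\},\qquad w\{P\}w^{-1}\sim\{P\}\quad(w\in\pi_1Y^1).\tag{4.3}$$
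Also $\{Q\}=1$ when $Q$ is constant.

For a projective module $P$, let $A_P=B\mathrm{Aut}(P)$. Let $\iota_P:\Sigma A_P\to Y^1$ be the class $\{A_P\hookrightarrow M\}$. For $P=R^r$ write $A_r$ and $\iota_r$. If $P\oplus P'\cong R^r$ and $j:A_P\to A_r$ is the induced map, then (4.3) gives
$$\iota_P\sim\iota_r\circ\Sigma j.\tag{4.4}$$

### Step 1: reduction to free modules

We show that every element of $\pi_{n+1}Y^1$ is equivalent to $\iota_ry$ for some $r$ and some $y\in\pi_{n+1}\Sigma A_r$.

By (4.2), $Y^1\simeq\bigvee_P(S^1\vee\Sigma A_P)$, where $P$ runs over isomorphism classes and $\Sigma A_P$ is included by $\iota_P$. The universal cover is therefore equivalent to $\bigvee_{w,P}\Sigma A_P$, with $w\in\pi_1Y^1$. It maps to $Y^1$ by the classes $w\iota_Pw^{-1}$.

An element of $\pi_{n+1}Y^1$ factors through a finite subwedge. Apply (4.3) and (4.4) on each summand, with one sufficiently large $r$.

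### Step 2: surjectivity

Let $H$ be the identity component of $\Omega Y$. Let $q_r:A_r\to H$ be adjoint to $\iota_r$, viewed as a map to $Y$. By (4.4) the $q_r$ are compatible up to homotopy.

The group completion theorem [MS; Se, §4] says that they induce an isomorphism $\operatorname{colim}_rH_*(A_r)\cong H_*(H)$. After one suspension the spaces are simply connected. Whitehead's theorem, applied to the mapping telescope, gives
$$\operatorname{colim}_r\pi_{n+1}\Sigma A_r\ \xrightarrow{\ \cong\ }\ \pi_{n+1}\Sigma H.\tag{4.5}$$
The evaluation map $\Sigma H\to Y$ is onto on $\pi_{n+1}$. Hence (4.1) is onto.

### Step 3: injectivity

Suppose that $\iota_ry$ is null in $Y$, and put $A=A_r$. We use two theorems of James [Ha, §§4.I, 4.J]:

- The reduced product $JA=\bigcup_kJ_kA$ is equivalent to $\Omega\Sigma A$, by multiplication of loops.
- The quotient map $c:A^k\to J_kA$ has a homotopy section after one suspension.

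For the second statement, choose sections $\Sigma A^{\wedge j}\to\Sigma(A^j)\subset\Sigma(A^k)$ for $1\le j\le k$. The resulting map $\bigvee_j\Sigma A^{\wedge j}\to\Sigma J_kA$ is an equivalence on filtration quotients, hence an equivalence.

Represent $y$ by $\tilde y:S^n\to J_kA$. Let $\lambda:\Sigma J_kA\to\Sigma A$ be adjoint to $J_kA\to\Omega\Sigma A$. Then
$$y=\lambda\circ\Sigma\tilde y,\qquad\lambda\circ\Sigma c=(\Sigma p_1)\cdots(\Sigma p_k).$$
Choose $z\in\pi_{n+1}\Sigma(A^k)$ with $\Sigma c\circ z=\Sigma\tilde y$. Let $b:A^k\to A_{kr}$ be block sum. By (4.3),
$$\iota_r\circ\lambda\circ\Sigma c\ \sim\ \iota_{kr}\circ\Sigma b.\tag{4.6}$$
Precomposing with $z$ gives $\iota_ry\sim\iota_{kr}y'$, where $y'=\Sigma b\circ z$.

Let $\bar q:J_kA\to H$ be adjoint to $\iota_r\lambda$, viewed in $Y$. The two sides of (4.6) are homotopic in $Y$, so $q_{kr}b\simeq\bar qc$. Therefore
$$\Sigma q_{kr}\circ y'=\Sigma\bar q\circ\Sigma c\circ z=\Sigma(\bar q\tilde y)=0.$$
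The last equality holds because $\bar q\tilde y$ is adjoint to the image of $\iota_ry$ in $\pi_{n+1}Y$.

By (4.5), $y'$ dies in $\pi_{n+1}\Sigma A_l$ for some $l$. By (4.4), $\iota_{kr}y'\sim0$. Together with Step 1, this shows that the homomorphism (4.1) is injective.

Finally, (H2) on a component $L$ is realized by the cobordism $L\times(\text{tripod})$, whose only singularities are seams. The remaining assertions of Theorem B now follow from Theorem A. ∎

## 5. Proof of Theorem C

**Proposition 5.1.** Suppose every object of $\mathcal C$ has a finite automorphism group. Then every foam representing an element of infinite order in $K_n(\mathcal C)$ has a point of type $n+1$.

*Proof.* Let $Y=Y_{\mathcal C}$. Automorphism groups in $iS_k\mathcal C$ are finite, so $X_k=B(iS_k\mathcal C)$ has no rational homology in positive degrees. Since $Y^k/Y^{k-1}=\Sigma^k(X_{k+})$, it follows that $H_{n+1}(Y^n;\mathbb Q)=0$.

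If $F$ has no point of type $n+1$, then $\kappa(F)$ factors through $Y^n$. Its rational Hurewicz image is therefore zero. The rational Hurewicz map of the connected H-space $Y$ is injective [MM, Appendix]. So $\kappa(F)$ is torsion. ∎

Let $\mathbb F$ be a finite field, and let $S\subset\mathbb P^{n+1}_{\mathbb F}$ be the union of the $n+2$ coordinate hyperplanes. Let $\mathcal A$ be a skeleton of the category of coherent sheaves on $S$. Since $S$ is projective over $\mathbb F$, all Hom groups in $\mathcal A$ are finite.

The complement of $S$ is a torus. Quillen's localization sequence [Q2] reads
$$K_{n+1}(\mathbb P^{n+1}_{\mathbb F})\longrightarrow K_{n+1}\big(\mathbb F[t_1^{\pm1},\dots,t_{n+1}^{\pm1}]\big)\longrightarrow K_n(\mathcal A).$$
The first group is $K_{n+1}(\mathbb F)^{n+2}$, which is finite [Q1, Q2].

For regular noetherian $B$ one has $K_j(B[t^{\pm1}])\cong K_j(B)\oplus K_{j-1}(B)$ [Q2]. So the middle group contains $K_0(\mathbb F)=\mathbb Z$. Hence $K_n(\mathcal A)$ has an element of infinite order, and Proposition 5.1 applies. ∎

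## 6. Abstract foams

An *abstract $n$-foam* is a compact polyhedron locally homeomorphic to $T_k\times\mathbb R^{n+1-k}$ with $k\ge1$, using half-spaces at boundary points. Its facets are oriented so that the three orientations induced on a seam are not all equal. The two facets inducing the same orientation are thin.

Orienting the ambient space of a chart turns the foam locally into an embedded oriented foam. The local facets are then numbered $C_{ij}$, with $C_{il}$ thick at the seam $C_{ijl}$ for $i<j<l$. The opposite ambient orientation reverses the numbering by $i\mapsto k-i$.

At a point of type $k\ge2$ these are the only two such numberings. Indeed, the $C_{i,i+1}$ are the local facets that are never thick, and two of them share a seam exactly when they are consecutive. The rest are determined inductively, since $C_{i,j+1}$ is the third facet at the seam shared by $C_{ij}$ and $C_{j,j+1}$.

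A *thin-ordering* is an ordering of the thin facets along all seams such that near each singular point, in one of the two numberings, $C_{ij}$ always precedes $C_{jl}$. For 2-foams this is the notion in [GIKK, §4.2].

At a point $x$ of type $k$ in a thin-ordered foam, put $\operatorname{Ch}(x)=[k]$. At a nearby point the local facets are the $C_{ij}$ with $i,j$ in some $I\subset[k]$, and we identify its chambers monotonically with $I$. This is independent of charts.

Using only points $x\in F$, we can now define $F^{[\bullet]}$, decorations and flat connections as before. We also get spaces $Z(F)\supset N(F)$ and subsets $F_Z\supset F_N$. Example (a) of §2 gives $\mathrm{Cob}_n(\mathcal C)$.

### 6.1. Thin-ordered foams

**Theorem 6.1.** The cobordism group of thin-ordered $X$-decorated abstract $n$-foams is $\widetilde\Omega_{n+1}(\|X\|)$. The same holds for flat $\mathcal G$-connections, with $X=B\mathcal G$.

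*Proof.* Let $F$ be closed, and let $\delta_i$ be the vertices of $\Delta^k$. In the coordinates (3.2), $N(F)$ is locally the product of $\mathbb R^{n+1-k}$ with
$$V_k\setminus\bigcup_i\operatorname{int}(\delta_i+C_{\{i\}}).$$
The closed convex cones $\delta_i+C_{\{i\}}$ are disjoint, because (3.2) is injective. So $N(F)$ is a compact $(n+1)$-manifold with boundary $F^{[0]}$.

Orient each chart so that it induces the given facet orientations and thin-ordering. The resulting orientations of $N(F)$ agree on overlaps. Indeed, over a facet they are the product orientation of $(\text{facet})\times\Delta^1$, and every component of an overlap contains such points.

Thus $\|a\|:(N(F),\partial N(F))\to(Y,*)$ defines a class $\kappa(F)\in\Omega_{n+1}(Y,*)$. The same construction on a cobordism shows that this class is a cobordism invariant.

Conversely, send $f:(W,\partial W)\to(Y,*)$ to the foam $F(f)$, thin-ordered by its embedding. By Lemma 3.3, and by marking bordisms, this gives a well-defined map $\Phi$ on $\Omega_{n+1}(Y,*)$.

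The proof of Lemma 3.4(2) applies to $N(F)$ and gives $\Phi\kappa(F)=[F_N]$. By the local model (3.2), $F_Z$ is a thin-ordered cobordism from $F$ to $F_N$. So $\Phi\kappa=\mathrm{id}$.

Now let $F=F(f)\subset W$. Then $N(F)$ is a codimension-zero submanifold of the manifold $N$ of §3.1, and $\|a\|$ sends its complement to $*$. Therefore
$$[N(F),\|a\|]=[N,\|a\|]=[N,f\pi]=[W,f].$$
The second equality is Lemma 3.4(1), and the third is given by the bordism $(Z,f\pi)$. So $\kappa\Phi=\mathrm{id}$.

Lemma 3.5 and its proof apply unchanged, which gives the statement for flat connections. ∎

Together with (2.1), this gives the isomorphism in Theorem D(1). The case $W=D$ of the proof identifies the forgetful map with the Hurewicz map.

As a check, take the semi-simplicial nerve $X_k=(\mathbb R_{>0})^k$ of the discrete additive semigroup $\mathbb R_{>0}$. Its realization is $B\mathbb R_{\ge0}\simeq K(\mathbb R,1)$. So weighted $n$-foams have cobordism group
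$$\bigoplus_{j\ge1}\Lambda^j_{\mathbb Q}\mathbb R\otimes\Omega_{n+1-j}.$$
For $n=1$ this is the theorem of [IK].

### 6.2. Proof of Theorem D(2)

Let $Y=Y_R$. Direct sum decompositions and their associativity do not depend on an order of the summands. So $P_{ij}\mapsto P_{k-j,k-i}$ is an involution of $\mathcal P_k(R)$. Together with reversal of the coordinates of $\Delta^k$, it defines an involution $\omega$ of $Y$. The involution in Theorem D is $\omega_*$.

For the same reason, $R$-decorations make sense on abstract foams without a thin-ordering. These form $\mathrm{Cob}_n(R)$. Let $\mathrm{Cob}^{\rm ord}_n(R)\cong\widetilde\Omega_{n+1}(Y)$ be the thin-ordered group. Let $p$ forget the thin-ordering, and let $\rho$ reverse it.

Reversing the ordering reverses the orientation of $N(F)$ and composes its map to $Y$ with $\omega$. So $\rho=-\omega_*$, and we must prove that
$$p:\mathrm{Cob}^{\rm ord}_n(R)[\tfrac12]^{\rho}\longrightarrow\mathrm{Cob}_n(R)[\tfrac12]\tag{6.1}$$
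is an isomorphism.

**Reduction to the singular set.** Let $\mathrm{Rel}_n$ be the bordism group of $R$-decorated foams relative to nonsingular ones. Its cycles are foams with nonsingular boundary. It fits in the usual long exact sequence
$$\cdots\to\Omega_n(M)\to\mathrm{Cob}_n(R)\to\mathrm{Rel}_n\to\Omega_{n-1}(M)\to\cdots,$$
with $M$ as in §4.

There is an ordered version of this sequence, on which $\rho$ acts and which $p$ maps to the sequence above. Both $p$ and $\rho$ are the identity on $\Omega_*(M)$. Taking $\rho$-invariants is exact after inverting 2. By the five lemma, it suffices to prove the analogue of (6.1) for $\mathrm{Rel}$.

**A transfer.** A relative class is unchanged when the foam is replaced by a regular neighbourhood $U$ of its singular set. The two local numberings form a double cover of the singular set. It extends uniquely to a double cover $\widetilde U\to U$, and $\widetilde U$ has a tautological thin-ordering.

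The same construction applies to bordisms. It gives a homomorphism $\mathrm{tr}:\mathrm{Rel}_n\to\mathrm{Rel}^{\rm ord}_n$ satisfying
$$\rho\circ\mathrm{tr}=\mathrm{tr},\qquad\mathrm{tr}\circ p=1+\rho.$$
It remains to show that $p\circ\mathrm{tr}=2$ after inverting 2.

Let $\mathrm{Rel}_*(A)$ be the same bordism theory for foams equipped with a map to a space $A$. It is a homology theory with compact supports, by the usual argument for bordism [CF, Ch. I; BRS, Ch. IV]. The geometric input to that argument is that a generic level set of a PL function $g$ cuts a foam into two foams along a foam.

To verify this input, take finitely many compact charts whose interiors cover the foam. Triangulate each linearly, compatibly with the strata and so that $g$ is linear on simplices. Choose a level missing all vertices. A point of that level is interior to a simplex on which $g$ is nonconstant. Near this point, translation along a suitable line in the simplex preserves the foam and changes $g$ at unit rate. This gives the required product chart.

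Since $\mathbb{RP}^\infty$ has the $\mathbb Z[\frac12]$-homology of a point, we obtain $\mathrm{Rel}_*(\mathbb{RP}^\infty)[\frac12]\cong\mathrm{Rel}_*[\frac12]$. So, after inverting 2, $U$ with the classifying map of $\widetilde U$ represents the same class as $U$ with a constant map.

Passing to the induced double cover is a homomorphism $\mathrm{Rel}_n(\mathbb{RP}^\infty)\to\mathrm{Rel}_n$. Applying it gives $[\widetilde U]=2[U]$ in $\mathrm{Rel}_n[\frac12]$. Thus $\frac12\mathrm{tr}$ is inverse to $p$ on the invariants, which proves (6.1).

**The rational formula.** By [MM, Appendix], $H_*(Y;\mathbb Q)=\mathrm{Sym}(E)$, where $E$ is the span of the Hurewicz image. The map $\omega_*$ is a ring homomorphism, because reversal commutes with termwise direct sum.

On $Y^1=\Sigma(M_+)$, the map $\omega$ reflects the suspension coordinate. So it acts by $-1$ on $\widetilde H_*(Y^1)$. By Theorem B, $E$ lies in the image of $\widetilde H_*(Y^1;\mathbb Q)$. Hence $\omega_*=(-1)^j$ on $\mathrm{Sym}^jE$.

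The formula now follows from the natural isomorphism $\widetilde\Omega_*(Y)\otimes\mathbb Q\cong\Omega_*\otimes\widetilde H_*(Y;\mathbb Q)$. ∎
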